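\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A Kazdan-Warner theorem for Chern scalar curvatures]{A Kazdan-Warner theorem for Chern scalar curvatures on compact complex manifolds and in K\"ahler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which smooth functions are Chern scalar curvatures of Hermitian metrics on a compact connected complex manifold $M$ of dimension $n\geq2$. The answer is a sign condition that depends only on the pseudo-effectivity of $K_M$ and $K_M^{-1}$. On a K\"ahler manifold we prove more: a function is the Chern scalar curvature of a metric conformal to a K\"ahler metric in a given class $[\omega]$ if and only if it satisfies the sign condition dictated by $c_1(M)\cdot[\omega]^{n-1}$. In particular, every K\"ahler class contains a metric for which the Chern-Yamabe problem is solvable. The proofs use rapidly oscillating potentials. These can be taken small in $C^{1,\alpha}$ and, when the Gauduchon degree is positive, supported in an arbitrarily small ball.
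\end{abstract}
\keywords{Prescribed Chern scalar curvature problem; Chern-Yamabe problem; conformally K\"ahler metric; homogenization.}
\subjclass[2020]{53C55, 53C21, 35B27, 35J61.}
\maketitle

\section{Introduction}
Let $M$ be a compact connected complex manifold of complex dimension $n\geq2$; these assumptions are kept throughout. We identify a Hermitian metric with its fundamental form $\omega$ and write $\{\omega\}$ for its conformal class. The metric is balanced if $d\omega^{n-1}=0$, and Gauduchon if $\partial\bar\partial\omega^{n-1}=0$. It is locally conformally K\"ahler (LCK) if $d\omega=\vartheta\wedge\omega$ for a closed $1$-form $\vartheta$, whose de Rham class is then called the Lee class. The Chern-Ricci form and the Chern scalar curvature of $\omega$ are
\begin{align}
Ric(\omega)=-\ddb\log\omega^n,\qquad S^{Ch}(\omega)=\tr_\omega Ric(\omega).
\end{align}

The prescribed Chern scalar curvature problem asks which functions $g\in C^\infty(M)$ arise in this way. It has mostly been studied in a fixed conformal class. With $\Delta^{Ch}_\omega u=\tr_\omega\ddb u$, the metric $e^{u/n}\omega$ has Chern scalar curvature $g$ exactly when
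\begin{align}\label{eq:conf}
-\Delta^{Ch}_\omega u+S^{Ch}(\omega)=ge^{u/n}.
\end{align}
Following \cite{Yu1}, we denote by $PC(\omega)$ the set of $g$ for which \eqref{eq:conf} has a smooth solution. Put
\begin{align*}
\Sigma_+&=\{g\in C^\infty(M): g\text{ is positive somewhere}\},\\
\Sigma_-&=\{g\in C^\infty(M): g\text{ is negative somewhere}\},\\
\Sigma_0&=\{g\in C^\infty(M): g\text{ changes sign, or }g\equiv0\}.
\end{align*}
Let $\Sigma(\omega)$ be $\Sigma_+$, $\Sigma_-$ or $\Sigma_0$ according as the Gauduchon degree $\Gamma(\{\omega\})$ (see \eqref{eq:degree}) is positive, negative or zero. Integrating \eqref{eq:conf} gives $PC(\omega)\subset\Sigma(\omega)$. We call $g\in\Sigma(\omega)$ the \emph{sign condition}.

For constant $g$, \eqref{eq:conf} is the Chern-Yamabe equation of Angella-Calamai-Spotti \cite{ACS}. They solved it when $\Gamma(\{\omega\})\leq0$ and conjectured that every conformal class contains a solution (see also the survey \cite{Ang}). Chen-Wang \cite{CW} recently disproved this conjecture on a Hopf surface. When $\Gamma(\{\omega\})<0$, the set $PC(\omega)$ contains every nonzero $g\leq0$ by Fusi \cite{Fus}, and Yu \cite{Yu1,Yu2} obtained the corresponding metrics as limits of a flow. For the same sign of the degree, Yu \cite{Yu1} also treated sign-changing functions. He attached to each nonconstant $g_0$ with $\max_Mg_0=0$ a critical parameter $\lambda^*(\omega,g_0)\in(0,-\min_Mg_0]$ such that
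\begin{align}\label{eq:yu}
g_0+\lambda\in PC(\omega)\ \text{ for }0<\lambda<\lambda^*,\qquad g_0+\lambda\notin PC(\omega)\ \text{ for }\lambda>\lambda^*.
\end{align}

In a fixed conformal class the sign condition is therefore not the whole story, and the same is true of the Gaussian curvature \cite{KW1}. Kazdan-Warner \cite{KW2} nevertheless showed that the scalar curvatures of \emph{all} Riemannian metrics on a closed manifold are described by sign conditions. Their proof rearranges $g$ by diffeomorphisms, which is not possible once the complex structure is fixed. Let $PC(M)$ be the set of Chern scalar curvatures of all Hermitian metrics on $M$. Yang \cite{Yan} decided when $PC(M)$ contains some positive function, some negative function, or zero, and Angella-Pediconi \cite{AP} studied the map $\omega\mapsto S^{Ch}(\omega)$ locally. To our knowledge, the set itself was not known.

In this paper, we determine $PC(M)$ for every $M$.

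\begin{theorem}\label{thm:class}
Exactly one of the following holds.
\begin{enumerate}
\item Neither $K_M$ nor $K_M^{-1}$ is pseudo-effective, and $PC(M)=C^\infty(M)$.
\item $K_M^{-1}$ is pseudo-effective, $c_1^{BC}(M)\neq0$, and $PC(M)=\Sigma_+$.
\item $K_M$ is pseudo-effective, $c_1^{BC}(M)\neq0$, and $PC(M)=\Sigma_-$.
\item $c_1^{BC}(M)=0$, and $PC(M)=\Sigma_0$.
\end{enumerate}
\end{theorem}

Examples of the four cases are, in order: the product of $\mathbb{CP}^1$ with a curve of genus at least two; Fano manifolds; manifolds of positive Kodaira dimension; tori and K3 surfaces.

Very little of the freedom in a Hermitian metric is needed for this result. Our main theorem says that, apart from the conformal factor, a change of K\"ahler potential suffices.

\begin{theorem}\label{thm:kahler}
Let $\omega$ be a K\"ahler metric on $M$ and let $g\in C^\infty(M)$. Then $g$ is the Chern scalar curvature of a metric conformal to a K\"ahler metric in the class $[\omega]$ if and only if
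\begin{enumerate}
\item $g$ is positive somewhere, when $c_1(M)\cdot[\omega]^{n-1}>0$;
\item $g$ is negative somewhere, when $c_1(M)\cdot[\omega]^{n-1}<0$;
\item $g$ changes sign or vanishes identically, when $c_1(M)\cdot[\omega]^{n-1}=0$.
\end{enumerate}
\end{theorem}

The corresponding statements for balanced, Gauduchon and LCK metrics are in Corollary \ref{cor:special}. For constant $g$ we obtain the following substitute for the Chern-Yamabe conjecture.

\begin{corollary}\label{cor:CY}
Every K\"ahler class on $M$ contains a K\"ahler metric which is conformal to a metric of constant Chern scalar curvature. If $M$ admits an LCK metric, then it admits one with the same Lee class and constant Chern scalar curvature.
\end{corollary}

\begin{remark}
No stability hypothesis appears. For instance, Corollary \ref{cor:CY} applies to every K\"ahler class on the one-point blow-up of $\mathbb{CP}^2$, which has no K\"ahler metric of constant scalar curvature. The assumption $n\geq2$ is essential: Theorems \ref{thm:class} and \ref{thm:kahler} fail on $\mathbb{CP}^1$ because of the Kazdan-Warner obstruction \cite{KW1}.
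\end{remark}

Theorems \ref{thm:class} and \ref{thm:kahler} follow from a statement about arbitrary Hermitian metrics.

\begin{theorem}\label{thm:main}
Let $\omega$ be a Hermitian metric on $M$ and let $g\in\Sigma(\omega)$. Then there are smooth functions $\varphi_k$, tending to zero in $C^{1,\alpha}(M)$ for every $\alpha\in(0,1)$, such that the forms $\omega+\ddb\varphi_k$ are Hermitian metrics uniformly equivalent to $\omega$ and
\begin{align*}
g\in PC(\omega+\ddb\varphi_k)\quad\text{for all }k.
\end{align*}
If $\Gamma(\{\omega\})>0$ and $U$ is any open set on which $g$ is somewhere positive, then the $\varphi_k$ can be chosen with support in $U$.
\end{theorem}

In particular, every counterexample to the Chern-Yamabe conjecture can be repaired by changing the potential in an arbitrarily small ball.

We now return to negative Gauduchon degree. The next result shows that the convergence in Theorem \ref{thm:main} cannot be improved to $C^2$, and that the potentials cannot be localized in general.

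\begin{theorem}\label{thm:neg}
Let $\omega$ be a Hermitian metric on $M$ with $\Gamma(\{\omega\})<0$.
\begin{enumerate}
\item For every sign-changing $g$ there are smooth functions $\psi_k$, tending to zero in every $C^{1,\alpha}(M)$ with $\alpha\in(0,1)$, such that $\omega+\ddb\psi_k>0$ and $g\notin PC(\omega+\ddb\psi_k)$.
\item There is $g\in\Sigma_-$ such that $g\notin PC(\omega')$ for all Hermitian metrics $\omega'$ in a $C^0$-neighborhood of $\omega$.
\item Suppose that $K_M$ is ample and that $U$ is a nonempty open set which is not dense. There is $g$, negative somewhere in $U$, such that $g\notin PC(\omega')$ for all Hermitian metrics $\omega'$ equal to $\omega$ outside $U$.
\end{enumerate}
\end{theorem}

As a consequence, both of Yu's bounds for the critical parameter are sharp in every K\"ahler class of negative degree.

\begin{corollary}\label{cor:lambda}
Let $\omega$ be K\"ahler with $\Gamma(\{\omega\})<0$, and let $g_0$ be as in \eqref{eq:yu}. As $\omega'$ runs over the K\"ahler metrics in $[\omega]$,
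\begin{align*}
\inf_{\omega'}\lambda^*(\omega',g_0)=0,\qquad \sup_{\omega'}\lambda^*(\omega',g_0)=-\min_Mg_0.
\end{align*}
\end{corollary}

The idea of the proofs is as follows. If the unknown is the volume form $e^v\omega^n$, the equation in the conformal class of another metric $\omega'$ reads
\begin{align*}
n\left(Ric(\omega)-\ddb v\right)\wedge\omega'^{\,n-1}=\left(\frac{\omega'^{\,n}}{\omega^n}\right)^{1-\frac1n}ge^{v/n}\,\omega^n.
\end{align*}
Let the potential of $\omega'$ oscillate rapidly. Then $\omega'^{\,n-1}$ converges weakly to $\omega^{n-1}$, so the left side is unchanged in the limit. The factor on the right is a strictly concave function of the volume ratio, and its weak limit can be any smooth function $\kappa$ with $0<\kappa\leq1$. So it suffices to solve \eqref{eq:conf} with $\kappa g$ in place of $g$. Since $\kappa$ is at our disposal, this is a linear problem, and its solvability condition is precisely the sign condition.

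\begin{remark}
The plan of solving a weakly approximate problem and then correcting it is that of Kazdan-Warner \cite{KW2}; here potentials take over the role of diffeomorphisms. The potentials are corrugations in the manner of Nash \cite{Nas} and Gromov \cite{Gro}, and the passage to the limit is a homogenization argument (cf. \cite{JKO}). Removing a cokernel by unique continuation is a standard device in scalar curvature deformation (cf. \cite{FM}). Theorem \ref{thm:approx} below is similar in spirit to the curvature $h$-principles of Lohkamp \cite{Loh}. The four complex-analytic types in Theorem \ref{thm:class} are due to Yang \cite{Yan}.
\end{remark}

\section{Preliminaries}
We fix a Hermitian metric $\omega$, use it to define all norms, and abbreviate $\Delta=\Delta^{Ch}_\omega$ and $S=S^{Ch}(\omega)$. Our Laplacian is half of the one in \cite{Yu1} and our conformal exponent is scaled accordingly; this does not affect $PC(\omega)$.

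By Gauduchon's theorem \cite{Gau}, the class $\{\omega\}$ contains exactly one Gauduchon metric $\eta=e^f\omega$ of volume $1$. The Gauduchon degree is
\begin{align}\label{eq:degree}
\Gamma(\{\omega\})=\int_MS^{Ch}(\eta)\frac{\eta^n}{n!}=\frac1{(n-1)!}\int_MRic(\omega)\wedge\eta^{n-1}.
\end{align}
For the measure $d\mu=e^{(n-1)f}\omega^n/n!$ we have $\int_M\Delta u\,d\mu=0$ for all $u$, and $\int_MS\,d\mu=\Gamma(\{\omega\})$. The operator $\Delta$ has index zero and its kernel consists of the constants. Hence $\Delta u=h$ is solvable if and only if $\int_Mh\,d\mu=0$.

\begin{lemma}\label{lem:sign}
A smooth function $g$ belongs to $\Sigma(\omega)$ if and only if there are smooth functions $u$ and $q>0$ with $-\Delta u+S=qg$. In particular, $PC(\omega)\subset\Sigma(\omega)$, and $\{\omega\}$ contains a metric whose Chern scalar curvature has everywhere the sign of $\Gamma(\{\omega\})$.
\end{lemma}
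\proof
For given $q$, the function $u$ exists if and only if $\int_Mqg\,d\mu=\Gamma(\{\omega\})$. This identity forces $g\in\Sigma(\omega)$. Conversely, if $g\in\Sigma_\pm$, there is a smooth $q_\pm>0$ with $\int_Mq_\pm g\,d\mu=\pm1$. In nonzero degree, take the appropriate $|\Gamma(\{\omega\})|q_\pm$. In degree zero, take $q_++q_-$, or $q=1$ if $g\equiv0$.
\qed

We will use the following two known results.

\begin{theorem}[{\cite[Theorem 1.1]{Yan}}]\label{thm:yang}
As $\eta$ runs over all Gauduchon metrics on $M$, the set of values of $\int_MS^{Ch}(\eta)\eta^n$ is one of the following:
\begin{enumerate}
\item $\mathbb R$, exactly when neither $K_M$ nor $K_M^{-1}$ is pseudo-effective;
\item $(0,\infty)$, exactly when $K_M^{-1}$ is pseudo-effective and $c_1^{BC}(M)\neq0$;
\item $(-\infty,0)$, exactly when $K_M$ is pseudo-effective and $c_1^{BC}(M)\neq0$;
\item $\{0\}$, exactly when $c_1^{BC}(M)=0$.
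\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.5]{Fus}}]\label{thm:fusi}
If $\Gamma(\{\omega\})<0$, $g\leq0$ and $g\not\equiv0$, then $g\in PC(\omega)$.
\end{theorem}

Next we write the equation in a second conformal class. Set $\gamma=1-\frac1n\in(0,1)$. For a Hermitian metric $\omega'$ define
\begin{align}\label{eq:data}
L'v=n\frac{\ddb v\wedge\omega'^{\,n-1}}{\omega^n},\quad s'=n\frac{Ric(\omega)\wedge\omega'^{\,n-1}}{\omega^n},\quad \kappa'=\left(\frac{\omega'^{\,n}}{\omega^n}\right)^{\gamma}.
\end{align}
For metrics $\omega_k$ or $\omega_{k,\tau}$, these objects carry the same subscripts.

\begin{lemma}\label{lem:equation}
The metric in $\{\omega'\}$ with volume form $e^v\omega^n$ has Chern scalar curvature $g$ if and only if
\begin{align}\label{eq:new}
-L'v+s'=\kappa'ge^{v/n}.
\end{align}
\end{lemma}
\proof
This metric is $\hat\omega=(e^v\omega^n/\omega'^{\,n})^{1/n}\omega'$. It satisfies $Ric(\hat\omega)=Ric(\omega)-\ddb v$ and $\hat\omega^{n-1}=e^{\gamma v}(\kappa')^{-1}\omega'^{\,n-1}$. Substitute these into $S^{Ch}(\hat\omega)\hat\omega^n=nRic(\hat\omega)\wedge\hat\omega^{n-1}$.
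\qed

We consider three ways of deforming $\omega$ by a real function $\varphi$:
\begin{enumerate}[(I)]
\item $\omega_\varphi=\omega+\ddb\varphi$;
\item $\omega_\varphi^{n-1}=\omega^{n-1}+(n-1)\ddb(\varphi\,\omega^{n-2})$;
\item $\omega_\varphi=\omega+e^{f}\ddb(e^{-f}\varphi)$, if $\omega$ is LCK and $\vartheta=df$ locally.
\end{enumerate}
In each case $\omega_\varphi$ is a Hermitian metric when the right side is positive. Deformation (II) is of the type used in \cite{FWW}. It makes sense because $\omega'\mapsto\omega'^{\,n-1}$ is, at each point, a diffeomorphism between the cones of positive $(1,1)$-forms and positive $(n-1,n-1)$-forms \cite{Mic}. Deformation (III) does not depend on the local choice of $f$, and $d\omega_\varphi=\vartheta\wedge\omega_\varphi$. From now on, $\omega_\varphi$ denotes any fixed one of the three.

\begin{lemma}\label{lem:torsion}
If $0<\omega_\varphi\leq\Lambda\omega$, then $|d\omega_\varphi^{n-1}|+|\partial\bar\partial\omega_\varphi^{n-1}|\leq C(\omega,\Lambda)$.
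\end{lemma}
\proof
In case (I), the forms $\partial\omega_\varphi$, $\bar\partial\omega_\varphi$ and $\partial\bar\partial\omega_\varphi$ do not depend on $\varphi$, and the Leibniz rule gives the bound. In case (II), $d\omega_\varphi^{n-1}$ and $\partial\bar\partial\omega_\varphi^{n-1}$ do not depend on $\varphi$. In case (III), $\omega_\varphi^{n-1}$ is locally the fixed function $e^{(n-1)f}$ times the closed form $(e^{-f}\omega_\varphi)^{n-1}$.
\qed

Finally, we list three classical facts about elliptic operators.

\emph{The Krylov-Safonov estimate} \cite[Corollary 9.24]{GT}. If $\Lambda^{-1}\omega\leq\omega'\leq\Lambda\omega$, there are $\alpha_0\in(0,1)$ and $C$, depending only on $\omega$ and $\Lambda$, such that
\begin{align}\label{eq:KS}
\|v\|_{C^{\alpha_0}}\leq C\left(\|v\|_{L^\infty}+\|L'v\|_{L^\infty}\right)\quad\text{for }v\in W^{2,p}(M),\ p>2n.
\end{align}

\emph{Unique continuation} \cite{Aro}. If a solution on $M$ of a homogeneous linear second order elliptic equation with smooth real coefficients vanishes on a nonempty open set, then it vanishes identically.

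\emph{The Green function.} Let $x_0\in M$, and let $z$ be holomorphic coordinates centered at $x_0$. There is $G\in C^\infty(M\setminus\{x_0\})$ such that
\begin{align}\label{eq:green}
\Delta G=1\ \text{ on }M\setminus\{x_0\},\qquad G\geq C^{-1}|z|^{2-2n},\ \ |dG|\leq C|z|^{1-2n}\ \text{ near }x_0.
\end{align}
Indeed, the Fredholm alternative gives a solution of $-\Delta G=\mu(M)\delta_{x_0}-1$, where distributions are paired by means of $\mu$. Near $x_0$ it differs by a smooth function from a positive multiple of a local fundamental solution, for which the estimates are standard \cite[Chapter III]{Mir}.

\section{The convergence of oscillating metrics and an approximation theorem}
In this section, we show that a metric whose curvature is a fraction of $g$ can be approximated, in a weak sense, by metrics whose curvature is exactly $g$.

\begin{theorem}\label{thm:approx}
Let $g,\kappa,u\in C^\infty(M)$ satisfy $0<\kappa\leq1$ and
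\begin{align}\label{eq:relaxed}
-\Delta u+S=\kappa ge^{u/n}.
\end{align}
Then there are $\varphi_k\in C_c^\infty(\{\kappa<1\})$, $v_k\in C^\infty(M)$ and $\Lambda\geq1$ such that
\begin{enumerate}
\item $\Lambda^{-1}\omega\leq\omega_{\varphi_k}\leq\Lambda\omega$, and $\varphi_k\to0$ in $C^{1,\alpha}(M)$ for every $\alpha\in(0,1)$;
\item $v_k\to u$ uniformly;
\item the metric in $\{\omega_{\varphi_k}\}$ with volume form $e^{v_k}\omega^n$ has Chern scalar curvature $g$.
\end{enumerate}
\end{theorem}

The proof has three steps. We establish a convergence result for linear equations, construct the potentials, and then pass to exact solutions by a fixed point argument. The symbol $\rightharpoonup$ denotes weak-$*$ convergence in $L^\infty$.

\begin{definition}\label{def:weight}
A sequence of Hermitian metrics $\omega_k$ is \emph{admissible with weight $\kappa$} if, for some constant $\Lambda$,
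\begin{align}\label{eq:bounds}
\Lambda^{-1}\omega\leq\omega_k\leq\Lambda\omega,\qquad |d\omega_k^{n-1}|+|\partial\bar\partial\omega_k^{n-1}|\leq\Lambda,
\end{align}
and if $\omega_k^{n-1}\rightharpoonup\omega^{n-1}$ and $\kappa_k=(\omega_k^n/\omega^n)^\gamma\rightharpoonup\kappa$.
\end{definition}

For such a sequence, $s_k\rightharpoonup S$. The arithmetic-geometric mean inequality gives $\kappa_k\leq\omega_k^{n-1}\wedge\omega/\omega^n\rightharpoonup1$, so a weight always satisfies $\kappa\leq1$.

Fix $p>2n$. By the maximum principle and the Fredholm alternative, $1-\Delta$ and $1-L_k$ are isomorphisms from $W^{2,p}(M)$ onto $L^p(M)$. Let $T$ and $T_k$ be their inverses.

\begin{lemma}\label{lem:linear}
Let $\omega_k$ be admissible. There are $\alpha_0\in(0,1)$ and $C$, depending only on $\omega$ and $\Lambda$, such that
\begin{align}\label{eq:holder}
\|T_kf\|_{C^{\alpha_0}}+\|Tf\|_{C^{\alpha_0}}\leq C\|f\|_{C^0}\quad\text{for all }f\in C^0(M).
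\end{align}
If $f_k,f\in C^0(M)$ and $f_k\rightharpoonup f$, then $T_kf_k\to Tf$ in $C^{\beta}(M)$, where $\beta=\alpha_0/2$.
\end{lemma}
\proof
The maximum principle gives $\|T_kf\|_{C^0}\leq\|f\|_{C^0}$ for smooth $f$, and hence for continuous $f$. Since $L_kT_kf=T_kf-f$, the bound for $T_k$ follows from \eqref{eq:KS}. The same argument applies to $T$.

Put $w_k=T_kf_k$. The $f_k$ are bounded, so every subsequence of $(w_k)$ has a further subsequence converging in $C^\beta$ to some $w$. For $\xi\in C^\infty(M)$, integration by parts gives
\begin{align}\label{eq:weak}
\int_M\xi f_k\,\omega^n=\int_M\xi w_k\,\omega^n-n\int_Mw_k\,\ddb(\xi\omega_k^{n-1}).
\end{align}
By \eqref{eq:bounds}, the forms $\ddb(\xi\omega_k^{n-1})$ are bounded in $L^\infty$. They converge to $\ddb(\xi\omega^{n-1})$ as currents, and therefore weak-$*$. Since $w_k\to w$ uniformly along the subsequence, we may pass to the limit in \eqref{eq:weak}. Thus $w-\Delta w=f$ in the sense of distributions. By elliptic regularity and the maximum principle, $w=Tf$, and so the whole sequence converges.
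\qed

The next lemma realizes every smooth weight. We allow the weight to depend on finitely many parameters, which will serve to remove a cokernel.

\begin{lemma}\label{lem:oscillation}
Let $\kappa\in C^\infty(M)$ with $0<\kappa\leq1$, and put $O=\{\kappa<1\}$. Let $E\subset C_c^\infty(O)$ be a finite-dimensional subspace. Let $\mathcal E\subset E$ be a closed ball about $0$, so small that $0<\kappa+\tau<1$ on $O$ for all $\tau\in\mathcal E$. Then there are functions $\varphi_{k,\tau}\in C_c^\infty(O)$, for $k\geq1$ and $\tau\in\mathcal E$, with the following properties.
\begin{enumerate}
\item For each $k$, the map $\tau\mapsto\varphi_{k,\tau}$ is continuous into $C^2(M)$.
\item Uniformly in $\tau$, the functions $\varphi_{k,\tau}$ are bounded in $C^2$ and tend to zero in $C^1$.
\item The $\omega_{k,\tau}:=\omega_{\varphi_{k,\tau}}$ are Hermitian metrics satisfying \eqref{eq:bounds} with one constant $\Lambda$.
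\item If $\tau_k\to\tau$ in $\mathcal E$, then $(\omega_{k,\tau_k})$ is admissible with weight $\kappa+\tau$.
\end{enumerate}
\end{lemma}
\proof
Let $\kappa_{\min}>0$ be the minimum of $\kappa+\tau$ over $M\times\mathcal E$. Choose a smooth function $a>-1$ on $\mathbb R/\mathbb Z$ with
\begin{align}
\int_0^1a\,ds=0,\qquad\int_0^1(1+a)^\gamma ds<\kappa_{\min}.
\end{align}
For example, let $1+a=\delta+(1-\delta)\phi$, where $\phi\geq0$ has integral $1$ and is supported in an interval of length $\delta$. Then the second integral is at most $\delta^\gamma+\delta^{1-\gamma}$, which is small for small $\delta$. As $a$ has mean zero, $a=A''$ for a smooth periodic function $A$. The function
\begin{align}
m(t)=\int_0^1(1+ta(s))^\gamma ds,\qquad 0\leq t\leq1,
\end{align}
satisfies $m(0)=1$, $m'(0)=0$, $m''<0$ and $m(1)<\kappa_{\min}$. In particular $m'<0$ on $(0,1]$. Hence
\begin{align}
t_\tau(x)=m^{-1}(\kappa(x)+\tau(x))\in[0,1]
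\end{align}
is continuous on $M\times\mathcal E$, smooth on $O\times\mathcal E$, and zero for $x\notin O$.

Choose a Morse function $\ell$ on $M$. Away from its finitely many critical points, set
\begin{align}
|\partial\ell|^2=\tr_\omega(\sqrt{-1}\partial\ell\wedge\bar\partial\ell),\qquad\sigma=\frac{\sqrt{-1}\partial\ell\wedge\bar\partial\ell}{|\partial\ell|^2}.
\end{align}
The form $\sigma$ has eigenvalues $1,0,\dots,0$ with respect to $\omega$, and $\sigma^2=0$. Let $O'=O\cap\{d\ell\neq0\}$, and take $\chi_k\in C_c^\infty(O')$ with $0\leq\chi_k\leq1$ and $\chi_k\to1$ pointwise on $O'$. For $\varepsilon\in(0,1)$ define
\begin{align}\label{eq:potential}
\varphi=\varepsilon^2\,\frac{\chi_kt_\tau}{|\partial\ell|^2}\,A\!\left(\frac\ell\varepsilon\right),\qquad b=\chi_kt_\tau\,a\!\left(\frac\ell\varepsilon\right).
\end{align}
Write $O_k(\varepsilon)$ for a term bounded in $C^0$ by $C_k\varepsilon$, where $C_k$ is independent of $\varepsilon$ and $\tau$. Differentiating, we get
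\begin{align}\label{eq:errors}
|\varphi|+|d\varphi|=O_k(\varepsilon),\quad\nabla^2\varphi=b\,\frac{d\ell\otimes d\ell}{|\partial\ell|^2}+O_k(\varepsilon),\quad\ddb\varphi=b\sigma+O_k(\varepsilon).
\end{align}
The form $\omega+b\sigma$ has eigenvalues $1+b,1,\dots,1$. They lie in the fixed compact interval $[1+\min a,\,1+\max a]\subset(0,\infty)$. Moreover,
\begin{align*}
(\omega+b\sigma)^{n-1}=\omega^{n-1}+(n-1)b\,\sigma\wedge\omega^{n-2}.
\end{align*}
It follows that, for each of the three deformations and for $\varepsilon$ small depending on $k$,
\begin{equation}\label{eq:expansion}
\begin{aligned}
\omega_\varphi&=\omega+b\sigma+O_k(\varepsilon),\\
\omega_\varphi^{n-1}&=\omega^{n-1}+(n-1)b\,\sigma\wedge\omega^{n-2}+O_k(\varepsilon),\\
(\omega_\varphi^n/\omega^n)^\gamma&=(1+b)^\gamma+O_k(\varepsilon).
\end{aligned}
\end{equation}
Choose $\varepsilon_k\to0$ so small that all the error terms in \eqref{eq:errors} and \eqref{eq:expansion} tend to zero, and that $\frac12(\omega+b\sigma)\leq\omega_\varphi\leq2(\omega+b\sigma)$. Let $\varphi_{k,\tau}$ and $b_{k,\tau}$ be given by \eqref{eq:potential} with $\varepsilon=\varepsilon_k$. Then (1) and (2) hold, and (3) follows from Lemma \ref{lem:torsion}.

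To prove (4), we note that every $F\in C^0(M\times\mathbb R/\mathbb Z)$ satisfies
\begin{align}\label{eq:average}
F(x,\ell(x)/\varepsilon)\rightharpoonup\int_0^1F(x,s)\,ds\quad\text{as }\varepsilon\to0.
\end{align}
Indeed, by uniform approximation it suffices to treat $F=f(x)e^{2\pi\sqrt{-1}js}$ with $j\in\mathbb Z\setminus\{0\}$. For $\xi\in L^1(M)$, the push-forward of $\xi f\omega^n$ by $\ell$ is absolutely continuous, because $d\ell\neq0$ almost everywhere. So \eqref{eq:average} is the Riemann-Lebesgue lemma.

Now let $\tau_k\to\tau$. Then $\chi_kt_{\tau_k}\to t_\tau$ boundedly and almost everywhere, so $b_{k,\tau_k}-t_\tau a(\ell/\varepsilon_k)\to0$ in $L^1$. By \eqref{eq:average},
\begin{align}
b_{k,\tau_k}\rightharpoonup0,\qquad(1+b_{k,\tau_k})^\gamma\rightharpoonup m(t_\tau)=\kappa+\tau.
\end{align}
Since $\sigma$ is bounded and independent of $k$, (4) follows from \eqref{eq:expansion}.
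\qed

\proof[\textbf{Proof of Theorem \ref{thm:approx}}]
If $(1-\kappa)g\equiv0$, take $\varphi_k=0$ and $v_k=u$. Otherwise, choose a nonzero function $\zeta\geq0$ in $C_c^\infty(\{\kappa<1,\ g\neq0\})$.

\emph{Step 1: the linearized equation.} Put $V=\frac1n\kappa ge^{u/n}$. Let $N$ be the kernel of the formal adjoint of $\Delta+V$ in $L^2(\omega^n)$. It is a finite-dimensional space of smooth functions, possibly zero, and the range of $\Delta+V:W^{2,p}\to L^p$ is $N^\perp$. By unique continuation, the symmetric form
\begin{align*}
(w,w')\mapsto\int_M\zeta g^2e^{u/n}ww'\,\omega^n
\end{align*}
is positive definite on $N$. Set $E=\{\zeta gw:w\in N\}$. Then for each $y\in C^0(M)$ there is a unique $Qy\in E$ such that
\begin{align*}
(1+V)y+(Qy)ge^{u/n}\in N^\perp.
\end{align*}
Let $Py\in W^{2,p}(M)$ be the solution, orthogonal to $\ker(\Delta+V)$, of
\begin{align*}
-(\Delta+V)Py=(1+V)y+(Qy)ge^{u/n}.
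\end{align*}
The maps $Q:C^0\to E$ and $P:C^0\to W^{2,p}\subset C^1$ are linear and bounded, and
\begin{align}\label{eq:P}
Py=T\left[(1+V)(y+Py)+(Qy)ge^{u/n}\right].
\end{align}

\emph{Step 2: a fixed point formulation.} Apply Lemma \ref{lem:oscillation} to $\kappa$, $E$ and a small ball $\mathcal E$. Let $T_{k,\tau}=(1-L_{k,\tau})^{-1}$. The estimate \eqref{eq:holder} holds for these operators uniformly in $k$ and $\tau$; let $\alpha_0$ and $\beta$ be the resulting exponents. For $v\in C^0(M)$ and $\tau\in\mathcal E$ define
\begin{align*}
\mathcal N(v,\tau)&=T\left[v-S+(\kappa+\tau)ge^{v/n}\right],\\
\mathcal N_k(v,\tau)&=T_{k,\tau}\left[v-s_{k,\tau}+\kappa_{k,\tau}ge^{v/n}\right].
\end{align*}
Equation \eqref{eq:relaxed} says that $\mathcal N(u,0)=u$. If $\mathcal N_k(v,\tau)=v$, then $v$ solves \eqref{eq:new} for $\omega'=\omega_{k,\tau}$, and it is smooth by elliptic regularity.

Let $\mathcal B_r=\{y:\|y\|_{C^\beta}\leq r\}$, a compact convex subset of $C^0(M)$. Take $r\in(0,1)$ so small that $Q(\mathcal B_r)\subset\mathcal E$. For $y\in\mathcal B_r$ set
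\begin{align*}
\Phi(y)&=\mathcal N(u+y+Py,Qy)-u-Py,\\
\Phi_k(y)&=\mathcal N_k(u+y+Py,Qy)-u-Py.
\end{align*}
For fixed $k$, Lemma \ref{lem:oscillation}(1) shows that $s_{k,\tau}$, $\kappa_{k,\tau}$ and the coefficients of $L_{k,\tau}$ are continuous in $\tau$ for the $C^0$ norm. Hence $T_{k,\tau}:L^p\to W^{2,p}$ is norm continuous in $\tau$, and $\Phi_k$ is continuous for the $C^0$ topology.

\emph{Step 3: the estimates.} Write $w=y+Py$. From $\mathcal N(u,0)=u$ and \eqref{eq:P} we obtain
\begin{align*}
\Phi(y)=T\left[ge^{u/n}\left(\kappa\left(e^{w/n}-1-\frac wn\right)+(Qy)\left(e^{w/n}-1\right)\right)\right].
\end{align*}
By \eqref{eq:holder}, there is $C_1$ independent of $r$ such that
\begin{align}\label{eq:quadratic}
\|\Phi(y)\|_{C^\beta}\leq C_1r^2\quad\text{for }y\in\mathcal B_r.
\end{align}
We claim that, for fixed $r$,
\begin{align}\label{eq:uniform}
\sup_{y\in\mathcal B_r}\|\Phi_k(y)-\Phi(y)\|_{C^\beta}\to0\quad\text{as }k\to\infty.
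\end{align}
If not, then along a subsequence there are $y_k\in\mathcal B_r$ with $\|\Phi_k(y_k)-\Phi(y_k)\|_{C^\beta}\geq c>0$ and $y_k\to y$ uniformly. Then $u_k=u+y_k+Py_k$ converges uniformly to $v=u+y+Py$, and $\tau_k=Qy_k$ converges to $\tau=Qy$. By Lemma \ref{lem:oscillation}(4),
\begin{align*}
u_k-s_{k,\tau_k}+\kappa_{k,\tau_k}ge^{u_k/n}\rightharpoonup v-S+(\kappa+\tau)ge^{v/n}.
\end{align*}
Lemma \ref{lem:linear} gives $\mathcal N_k(u_k,\tau_k)\to\mathcal N(v,\tau)$ in $C^\beta$. By \eqref{eq:holder}, also $\mathcal N(u_k,\tau_k)\to\mathcal N(v,\tau)$ in $C^\beta$. This is a contradiction, and \eqref{eq:uniform} follows.

\emph{Step 4: conclusion.} Assume also that $C_1r\leq\frac12$. By \eqref{eq:quadratic} and \eqref{eq:uniform}, $\Phi_k$ maps $\mathcal B_r$ into itself for all large $k$. By Schauder's theorem it has a fixed point $y$. Then $v=u+y+Py$ and $\tau=Qy$ satisfy $\mathcal N_k(v,\tau)=v$ and $\|v-u\|_{C^0}\leq(1+\|P\|)r$. By Lemma \ref{lem:equation}, the metric in $\{\omega_{k,\tau}\}$ with volume form $e^v\omega^n$ has Chern scalar curvature $g$.

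Finally, let $r$ run through a sequence tending to zero, with the corresponding indices $k$ tending to infinity. This gives (2) and (3). Assertion (1) follows from Lemma \ref{lem:oscillation}(2), (3) and interpolation between $C^1$ and $C^2$.
\qed

\section{Prescribed Chern scalar curvatures under the sign condition}
In this section, we prove the existence results. The following theorem contains Theorem \ref{thm:main}, which is the case of deformation (I).

\begin{theorem}\label{thm:general}
Let $\omega_\varphi$ be any of the deformations (I), (II), (III), and let $g\in\Sigma(\omega)$. Then there are smooth functions $\varphi_k$, tending to zero in $C^{1,\alpha}(M)$ for every $\alpha\in(0,1)$, such that the metrics $\omega_{\varphi_k}$ are uniformly equivalent to $\omega$ and $g\in PC(\omega_{\varphi_k})$. If $\Gamma(\{\omega\})>0$ and $g$ is positive at a point of an open set $U$, then the $\varphi_k$ can be chosen with support in $U$.
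\end{theorem}

For the last assertion we need a solution of \eqref{eq:relaxed} with $\kappa=1$ outside $U$. We obtain it by truncating a solution with a pole.

\begin{lemma}\label{lem:local}
Suppose that $\Gamma(\{\omega\})>0$ and $g(x_0)>0$, and let $U$ be an open neighborhood of $x_0$. Then there are $\tilde\omega\in\{\omega\}$ and $\kappa\in C^\infty(M)$ such that $0<\kappa\leq1$, $\kappa=1$ outside $U$, and $S^{Ch}(\tilde\omega)=\kappa g$.
\end{lemma}
\proof
The statement depends only on $\{\omega\}$, so by Lemma \ref{lem:sign} we may assume $S>0$. Let $D\subset U\cap\{g>0\}$ be a closed coordinate ball centered at $x_0$. Choose a smooth $\chi$ with $0\leq\chi\leq1$, $\chi=0$ near $x_0$, and $\chi=1$ outside $D$. With $G$ as in \eqref{eq:green}, consider the equation
\begin{align}\label{eq:ift}
-\Delta w-t+S=\epsilon\chi ge^{(tG+w)/n}+\epsilon^2(1-\chi)
\end{align}
for $t\in\mathbb R$ and $w\in C^{2,1/2}(M)$ with $\int_Mw\,d\mu=0$. The pole of $G$ plays no role here, since $\chi$ vanishes near it. For $\epsilon=0$ there is a solution with $t=\Gamma(\{\omega\})/\mu(M)>0$. The linearization at this solution is $(w,t)\mapsto-\Delta w-t$, an isomorphism onto $C^{1/2}(M)$. By the implicit function theorem, \eqref{eq:ift} has a solution for all small $\epsilon>0$, with $t>0$ and with $t$ and $\|w\|_{C^0}$ bounded independently of $\epsilon$. By elliptic regularity, $w$ is smooth.

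On $M\setminus\{x_0\}$, the function $u=tG+w+n\log\epsilon$ satisfies
\begin{align}\label{eq:pole}
-\Delta u+S=\chi ge^{u/n}+\epsilon^2(1-\chi).
\end{align}
Since $G$ is bounded below, $ge^{u/n}\geq c\epsilon$ on $D\setminus\{x_0\}$, where $c>0$ is independent of $\epsilon$. Fix a small $\epsilon<c$. Then
\begin{align}\label{eq:between}
0<-\Delta u+S\leq ge^{u/n}\quad\text{on }D\setminus\{x_0\}.
\end{align}

Let $\Theta:\mathbb R\to\mathbb R$ be smooth and concave, with $\Theta(s)=s$ for $s\leq0$ and $\Theta$ constant on $[1,\infty)$. For large $R$ put $u_R=R+\Theta(u-R)$. This function is constant near $x_0$, so it extends smoothly to $M$. It equals $u$ outside the set $W_R=\{u>R\}\cup\{x_0\}$. For large $R$ we have $W_R\subset\{\chi=0\}$, and on $W_R$
\begin{align}\label{eq:truncate}
-\Delta u_R+S=\Theta'\epsilon^2+(1-\Theta')S-\Theta''|\partial u|^2>0.
\end{align}
Here the derivatives of $\Theta$ are evaluated at $u-R$, and $0\leq\Theta'\leq1$, $\Theta''\leq0$. At points where $\Theta''\neq0$ we have $u\leq R+1$. There \eqref{eq:green} gives $|z|^{2-2n}\leq CR$, and hence
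\begin{align*}
|\partial u|^2\leq C|z|^{2-4n}\leq CR^{\frac{2n-1}{n-1}}\leq CR^3.
\end{align*}
So the expression in \eqref{eq:truncate} is at most $CR^3$ on $W_R$. On the other hand, $ge^{u_R/n}\geq(\min_Dg)e^{R/n}$ on $W_R$. Together with \eqref{eq:between}, this shows that for large $R$
\begin{align*}
0<-\Delta u_R+S\leq ge^{u_R/n}\quad\text{on }D.
\end{align*}
Outside $D$ we have $-\Delta u_R+S=ge^{u_R/n}$ by \eqref{eq:pole}. Define $\kappa=(-\Delta u_R+S)/(ge^{u_R/n})$ on $\{g>0\}$, and $\kappa=1$ on $M\setminus D$. These two open sets cover $M$, and the definitions agree on their intersection. Then $\kappa$ and $\tilde\omega=e^{u_R/n}\omega$ have the required properties.
\qed

\proof[\textbf{Proof of Theorem \ref{thm:general}}]
By Lemma \ref{lem:sign}, there are $u_0$ and $q>0$ with $-\Delta u_0+S=qg$. Let $u=u_0+c$, where the constant $c$ is so large that $\kappa=qe^{-u/n}<1$. Then \eqref{eq:relaxed} holds, and Theorem \ref{thm:approx} gives the first assertion. For the second, apply Theorem \ref{thm:approx} to the function $\kappa$ and the metric $\tilde\omega=e^{u/n}\omega$ of Lemma \ref{lem:local}.
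\qed

\proof[\textbf{Proof of Theorem \ref{thm:class}}]
By Lemma \ref{lem:sign} and Theorem \ref{thm:general}, $PC(M)$ is the union of the sets $\Sigma(\omega)$ over all Hermitian metrics $\omega$. Theorem \ref{thm:yang} says which signs of $\Gamma(\{\omega\})$ occur. In its first case all three occur, and $\Sigma_+\cup\Sigma_-\cup\Sigma_0=C^\infty(M)$. In each of the other cases exactly one occurs.
\qed

\proof[\textbf{Proof of Theorem \ref{thm:kahler}}]
Every K\"ahler metric $\omega'\in[\omega]$ is Gauduchon, so $\Gamma(\{\omega'\})$ has the sign of $c_1(M)\cdot[\omega]^{n-1}$. Necessity follows from Lemma \ref{lem:sign}. Sufficiency follows from Theorem \ref{thm:general}, since deformation (I) produces K\"ahler metrics in $[\omega]$.
\qed

\begin{corollary}\label{cor:special}
\begin{enumerate}
\item Let $\omega$ be balanced (resp. Gauduchon). Let $\mathcal K$ be the set of balanced (resp. Gauduchon) metrics $\omega'$ such that $\omega'^{\,n-1}$ has the same Bott-Chern (resp. Aeppli) class as $\omega^{n-1}$. Then $\bigcup_{\omega'\in\mathcal K}PC(\omega')=\Sigma(\omega)$.
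\item Let $\omega$ be LCK. Then every $g\in\Sigma(\omega)$ is the Chern scalar curvature of an LCK metric with the same Lee class.
\end{enumerate}
\end{corollary}
\proof
(1) The integral $\int_MRic(\omega)\wedge\omega'^{\,n-1}$ is the same for all $\omega'\in\mathcal K$, so $\Sigma(\omega')=\Sigma(\omega)$. Deformation (II) stays in $\mathcal K$. Now apply Lemma \ref{lem:sign} and Theorem \ref{thm:general}.

(2) Deformation (III) preserves $\vartheta$, and a conformal change adds an exact form to $\vartheta$. Now apply Theorem \ref{thm:general}.
\qed

Corollary \ref{cor:CY} follows from Theorem \ref{thm:kahler} and Corollary \ref{cor:special}(2) by taking $g$ to be the constant $\Gamma(\{\omega\})$.

\section{Non-existence results for negative Gauduchon degree}
In this section, we prove Theorem \ref{thm:neg} and Corollary \ref{cor:lambda}. The obstruction is the usual one for equations of Gelfand type: a solution cannot be uniformly large on a ball where $g$ is positive.

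\begin{lemma}\label{lem:barrier}
Let $B\subset M$ be a nonempty open set and let $\Lambda\geq1$. There is $K=K(\omega,B,\Lambda)$ with the following property. If $\Lambda^{-1}\omega\leq\omega'\leq\Lambda\omega$ on $B$, and $u\in C^\infty(M)$ satisfies $-\Delta^{Ch}_{\omega'}u\geq c\,e^{u/n}$ on $B$ for a constant $c>0$, then $c\exp(\frac1n\inf_Bu)\leq K$.
\end{lemma}
\proof
Take a coordinate ball $\{|z|\leq1\}\subset B$, and put $y=1-|z|^2$ and $\phi=y^2$. On this ball, the coefficient matrix of $\Delta^{Ch}_{\omega'}$ has eigenvalues at least $c_0>0$ and trace at most $C_0$, where $c_0$ and $C_0$ depend only on $\omega$, the ball and $\Lambda$. Hence
\begin{align*}
\Delta^{Ch}_{\omega'}\phi\geq2c_0(1-y)-2C_0y\geq-K_0\phi,\qquad K_0=\frac{(c_0+C_0)^2}{2c_0}.
\end{align*}
Let $w=u-\inf_Bu+n$ and $\nu=\frac cn\exp(\frac1n\inf_Bu)$. On $B$ we have $w>0$ and, since $e^s\geq1+s$, also $-\Delta^{Ch}_{\omega'}w\geq\nu w$. The quotient $\phi/w$ attains its maximum $t>0$ at an interior point of the ball. At that point $\phi-tw$ has a local maximum equal to zero, so
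\begin{align*}
-K_0\phi\leq\Delta^{Ch}_{\omega'}\phi\leq t\Delta^{Ch}_{\omega'}w\leq-\nu\phi.
\end{align*}
Thus $\nu\leq K_0$.
\qed

\proof[\textbf{Proof of Theorem \ref{thm:neg}}]
(1) Choose nonempty open sets $B\subset\subset B'\subset\subset\{g>0\}$ and a smooth function $g_1\leq\min\{g,0\}$ vanishing on $B'$. Then $g_1\not\equiv0$, so by Theorem \ref{thm:fusi} there is $u_1$ with $-\Delta u_1+S=g_1e^{u_1/n}$.

For $\delta\in(0,1)$, choose a smooth $\kappa$ with $\delta\leq\kappa\leq1$, $\kappa=1$ on $B$, and $\kappa=\delta$ outside $B'$. Since $\kappa g_1=\delta g_1$, the function $u_1-n\log\delta$ solves \eqref{eq:relaxed} with $g_1$ in place of $g$. Theorem \ref{thm:approx} gives metrics $\omega_k=\omega+\ddb\psi_k$, equal to $\omega$ on $B$ and with $\psi_k\to0$ in every $C^{1,\alpha}$, and functions $v_k\to u_1-n\log\delta$ such that
\begin{align*}
-L_kv_k+s_k=\kappa_kg_1e^{v_k/n}.
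\end{align*}
Discarding finitely many terms, we may assume $v_k\geq\min_Mu_1-n\log\delta-1$.

Suppose that $g\in PC(\omega_k)$ for some $k$. By Lemma \ref{lem:equation}, there is $v$ with $-L_kv+s_k=\kappa_kge^{v/n}$. Since $g\geq g_1$,
\begin{align*}
L_k(v_k-v)\geq-\kappa_kg_1\left(e^{v_k/n}-e^{v/n}\right)=h\,(v_k-v)
\end{align*}
for a continuous function $h\geq0$ with $h\not\equiv0$. The strong maximum principle gives $v\geq v_k\geq\min_Mu_1-n\log\delta-1$. On $B$ the equation for $v$ is $-\Delta v=ge^{v/n}-S$. So, if $\delta$ is small,
\begin{align*}
-\Delta v\geq\tfrac12\Big(\inf_Bg\Big)e^{v/n}\quad\text{on }B.
\end{align*}
Lemma \ref{lem:barrier} now bounds $1/\delta$ by a constant depending only on $\omega$, $g$, $B$ and $u_1$. Hence, for $\delta$ sufficiently small, $g\notin PC(\omega_k)$ for all $k$.

(2) and (3). In case (2), choose $\omega_0\in\{\omega\}$ with $S^{Ch}(\omega_0)<0$, and let $B$ be a small ball. In case (3), choose $\omega_0\in\{\omega\}$ with $Ric(\omega_0)<0$. This is possible because $K_M$ is ample and every volume form is that of a metric in $\{\omega\}$. In this case let $B$ be a ball in $M\setminus\overline U$.

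Given $\omega'$, let $\omega''=(\omega_0^n/\omega'^{\,n})^{1/n}\omega'$. Then $PC(\omega'')=PC(\omega')$ and $Ric(\omega'')=Ric(\omega_0)$. There is $c_1>0$, independent of $\omega'$, such that
\begin{align}\label{eq:normalized}
S^{Ch}(\omega'')=\tr_{\omega''}Ric(\omega_0)\leq-c_1\ \text{ on }M,\qquad\tfrac12\omega_0\leq\omega''\leq2\omega_0\ \text{ on }B.
\end{align}
In case (2), this holds by continuity for all $\omega'$ in a $C^0$-neighborhood of $\omega$. In case (3), $\omega''=\omega_0$ on $B$, and the arithmetic-geometric mean inequality gives
\begin{align*}
\tr_{\omega''}(-Ric(\omega_0))\geq n\left(\frac{(-Ric(\omega_0))^n}{\omega_0^n}\right)^{1/n}.
\end{align*}

Choose $g$ with $g\geq1$ on $B$ and $g\geq-\epsilon$ on $M$, negative somewhere (in $U$, in case (3)). Suppose that $-\Delta^{Ch}_{\omega''}u+S^{Ch}(\omega'')=ge^{u/n}$. At a minimum point of $u$, \eqref{eq:normalized} gives $ge^{u/n}\leq-c_1$. Hence $e^{u/n}\geq c_1/\epsilon$ on $M$. On $B$ we have $-\Delta^{Ch}_{\omega''}u\geq e^{u/n}$, so Lemma \ref{lem:barrier} yields $c_1/\epsilon\leq K(\omega_0,B,2)$. This is false for small $\epsilon$.
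\qed

\proof[\textbf{Proof of Corollary \ref{cor:lambda}}]
Let $0<\lambda<-\min_Mg_0$, so that $g_0+\lambda$ changes sign. By Theorems \ref{thm:kahler} and \ref{thm:neg}(1), there are K\"ahler metrics $\omega',\omega''\in[\omega]$ with $g_0+\lambda\in PC(\omega')$ and $g_0+\lambda\notin PC(\omega'')$. By \eqref{eq:yu},
\begin{align*}
\lambda^*(\omega'',g_0)\leq\lambda\leq\lambda^*(\omega',g_0).
\end{align*}
Since $\lambda$ is arbitrary and $\lambda^*$ always lies in $(0,-\min_Mg_0]$, the corollary follows.
\qed

\end{document}
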